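\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\BB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[An exact criterion for singular solutions]{An exact criterion for singular solutions of non-divergence type elliptic inequalities in punctured balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35J61, 35B33; Secondary 34C11}
\keywords{Non-divergence operator, singular solution, fundamental solution, critical exponent, Emden--Fowler equation}

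\begin{abstract}
We consider $\LL u\ge K(x)u^p$ in a punctured ball of $\R^N$, $N\ge2$, where $\LL$ is a uniformly elliptic non-divergence operator with measurable coefficients and a drift of size $O(1/|x|)$. For every such operator, every $p$ and every weight $K$ comparable to a radial function, we give a necessary and sufficient condition for the existence of a positive singular solution. The operator enters only through the spherical maxima of its fundamental solution $\Phi$. For $p>1$, $K=1$ and no drift, the condition is $\int\Phi^{p-1}|x|^{2-N}dx<\infty$. For power-like weights we express the critical exponent through the growth rate of $\Phi$, and we find the sharp condition on the effective dimension under which this formula always holds.
\end{abstract}

\maketitle

\section{Introduction and the main results}

The subject of this paper is the inequality
\[
\LL u:=\sum_{i,j=1}^Na_{ij}(x)\frac{\partial^2u}{\partial x_i\partial x_j}+\sum_{i=1}^Nb_i(x)\frac{\partial u}{\partial x_i}\ge K(x)u^p\quad\text{in }B_R\setminus\{0\},\tag*{$(1)_p$}
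\]
where $B_R\subset\R^N$, $N\ge2$ and $p\in\R$. The coefficients are measurable, $\mathbf a=(a_{ij})$ is symmetric, and
\begin{equation}\label{ell}
\nu^{-1}\mathrm I\le\mathbf a(x)\le\nu\,\mathrm I,\qquad|\mathbf b(x)|\le c_0/|x|.
\end{equation}
The weight $K$ is positive, with $K$ and $1/K$ locally bounded in $\overline B_R\setminus\{0\}$. We write $f\asymp g$ if $cg\le f\le Cg$ with positive constants $c,C$.

\begin{definition}
A \emph{singular solution} of $(1)_p$ is a positive function $u\in W^{2,N}_{\loc}(B_\rho\setminus\{0\})$, for some $\rho\le R$, which satisfies the inequality a.e.\ in $B_\rho$ and has $\limsup_{x\to0}u(x)=\infty$.
\end{definition}

If $u$ is a singular solution and $1<q<p$, then $u^{(p-1)/(q-1)}$ is a singular solution of $(1)_q$. Hence there is a critical exponent $p^*\in[1,\infty]$, with existence for $1<p<p^*$ and non-existence for $p>p^*$.

For $\Delta u\ge u^p$ and $N\ge3$, singular solutions exist only if $p<N/(N-2)$, by the theorem of Brezis and V\'eron \cite{BV}. Equally sharp results are known for operators with an explicit fundamental solution $\Phi$. See \cite{La,FQ} for Pucci-type operators, and \cite{BCCT,CC} for radial operators in divergence form with regularly varying coefficients, where the condition is $K\Phi^p\in L^1$. General nonlinearities and higher order inequalities are treated in \cite{KS1,KS2}.

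The full class \eqref{ell} was studied by Ghergu, Liskevich and Sobol \cite{GLS}, using the effective dimension of Meyers and Serrin \cite{MS},
\[
\Psi(x)=\frac{\operatorname{Tr}\mathbf a(x)+\mathbf b(x)\cdot x}{(\mathbf a(x)x,x)/|x|^2}.
\]
For $K\asymp1$ they state the bounds
\begin{equation}\label{GLSbounds}
1+\frac2{(\overline\Psi-2)_+}\le p^*\le1+\frac2{(\underline\Psi-2)_+}.
\end{equation}
Here $1/0=\infty$, and $\overline\Psi,\underline\Psi$ are upper and lower asymptotic $dr/r$-averages of the supremum and the infimum of $\Psi$ over spheres, optimized over linear changes of variables. They also give bounds for power-like weights, and separate sufficient conditions for existence and for non-existence at $p=p^*$. These results leave a gap when $\Psi$ varies on spheres.

We close the gap by working with the fundamental solution instead of $\Psi$. For measurable coefficients the Dirichlet problem need not have a strong solution, and generalized solutions need not be unique \cite{Na}. We therefore use a definition adapted to the inequality. A \emph{subsolution} is a function $w\in W^{2,N}_{\loc}$ with $\LL w\ge0$ a.e.

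\begin{definition}
A function $\Phi\in C(\overline B_R\setminus\{0\})$, positive inside and zero on $\partial B_R$, is a \emph{fundamental solution} if, for every open $\Omega\Subset B_R\setminus\{0\}$:
\begin{itemize}
\item[(F1)] $\Phi$ is a uniform limit of subsolutions in $\Omega$;
\item[(F2)] every subsolution $w\in C(\overline\Omega)$ with $w\le\Phi$ on $\partial\Omega$ satisfies $w\le\Phi$ in $\Omega$.
\end{itemize}
\end{definition}

Any positive strong solution of $\LL\Phi=0$ that vanishes on $\partial B_R$ qualifies. A fundamental solution always exists (Lemma~\ref{exist}), and it may be bounded. Fix any one, and put
\[
\phi(r)=\max_{|x|=r}\Phi(x),\qquad\alpha=\limsup_{r\to0}\frac{\ln\phi(r)}{\ln(1/r)},\qquad\Psi_0=\lim_{r\to0}\essinf_{B_r}\Psi .
\]
By Lemma~\ref{shape}, $\phi$ is decreasing and locally bi-Lipschitz on $(0,R]$, and $0\le\alpha<\infty$. Our main result is Theorem~\ref{main}. We state its explicit consequences first, beginning with the simplest.

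\begin{theorem}\label{simple}
Let $\mathbf b=0$, $K\asymp1$ and $p>1$. Then $(1)_p$ has a singular solution if and only if $\int_{B_R}\Phi^{p-1}|x|^{2-N}dx<\infty$. In particular, $p^*=1+2/\alpha$.
\end{theorem}

Next we allow a drift and a power-like weight.

\begin{theorem}\label{power}
Let $\sigma<2$, and assume that $c_\eta|x|^{-\sigma+\eta}\le K\le C_\eta|x|^{-\sigma-\eta}$ for every $\eta>0$. Then
\[
p^*\le1+\frac{2-\sigma}\alpha,
\]
with equality if $\sigma\le\Psi_0$.
\end{theorem}

The following test also decides the critical case.

\begin{theorem}\label{test}
Let $p>1$ and $K\asymp\kappa(|x|)$, where $\kappa(\rho)\asymp\kappa(r)$ for $r/2\le\rho\le r$. Assume one of the following:
\begin{itemize}
\item[(a)] $\phi(r/\lambda)\ge2\phi(r)$ for some $\lambda>1$ and all small $r$ (this holds if $\Psi_0>2$);
\item[(b)] $r^\sigma\kappa(r)$ is nondecreasing for some $\sigma<\Psi_0$.
\end{itemize}
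Then $(1)_p$ has a singular solution if and only if
\begin{equation}\label{integral}
\int_{B_R}K(x)\,\Phi(x)^{p-1}|x|^{2-N}dx<\infty .
\end{equation}
\end{theorem}

One might hope that \eqref{integral} is the criterion for every operator. It is not: both the test and the formula for $p^*$ can fail for any $\sigma\in(\Psi_0,2)$.

\begin{theorem}\label{jump}
For $D>0$ and $\Lambda>1$ let $G(s)=-D\operatorname{dist}(s,\{0,\Lambda,\Lambda^2,\dots\})$ and
\[
\LL=\Delta+\Big(2-N+G'\big(\ln\tfrac R{|x|}\big)\Big)\frac x{|x|^2}\cdot\nabla .
\]
Then $\Psi_0=2-D$ and $\Phi\le C\ln(R/|x|)$, so that $\alpha=0$. Let $K=|x|^{-\sigma}$ with $\Psi_0<\sigma<2$, and put $q=1+2(2-\sigma)/(\sigma-\Psi_0)$. Then $p^*=q$ if $\Lambda>q$, and $p^*=\infty$ if $\Lambda<q$.
\end{theorem}

We now give the criterion that holds for all operators. Let $\kappa>0$ be a function with $\kappa$ and $1/\kappa$ locally bounded on $(0,R]$. Put $T=\phi(0+)\in(0,\infty]$ and define $\omega$ a.e.\ on $[0,T)$ by
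\[
\omega(\phi(r))=\kappa(r)/\phi'(r)^2 .
\]
For $p>1$ and $0\le a<b<T$ let
\begin{equation}\label{J}
J(a,b)=\inf_{b<t<T}\frac1{t-b}\int_a^t(t-\tau)(\tau-a)^p\omega(\tau)\,d\tau,
\end{equation}
and let
\begin{equation}\label{B}
\BB_p=\sup\Big\{\sum_{j=1}^\infty\frac{\ln J(t_{j-1},t_j)}{p^j}:\ 0=t_0<t_1<\cdots,\ \lim_{j\to\infty}t_j<T\Big\}.
\end{equation}
Along each such sequence $J$ is bounded above, so the series converges in $[-\infty,\infty)$.

\begin{theorem}\label{main}
Let $\LL$ be any operator satisfying \eqref{ell}.
\begin{itemize}
\item[(i)] If $p>1$, $K\le C\kappa(|x|)$ and $\BB_p<\infty$, then $(1)_p$ has a solution that tends to $\infty$ at the origin.
\item[(ii)] If $p>1$, $K\ge c\,\kappa(|x|)$ and $\BB_p=\infty$, then $(1)_p$ has no singular solution.
\item[(iii)] If $p\le1$, then $(1)_p$ has a singular solution for every $K$.
\end{itemize}
Thus, for $K\asymp\kappa(|x|)$ and $p>1$, a singular solution exists if and only if $\BB_p<\infty$.
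\end{theorem}

The proof has two parts. The first reduces $(1)_p$ to the Emden--Fowler equation $v''=\omega v^p$ on $[0,T)$. As in \cite{GLS}, non-existence comes from a barrier that blows up on a sphere. Our barriers, however, are assembled from $\Phi$ shell by shell, and they lose only one constant factor over all scales. The second part decides when the Emden--Fowler equation has a global increasing positive solution. For $T=\infty$, the classical condition $\int t^p\omega\,dt<\infty$ is sufficient \cite{Ki} but not necessary; see \cite{Iz,Ra} for examples and necessary conditions. We know of no earlier exact condition for arbitrary $\omega$.

\begin{remark}
(i) Theorem~\ref{main}(iii) answers Problem~2 of \cite{GLS}, on the lower critical exponent; for the Laplacian compare \cite{KS2}. Problem~1 there concerns operators whose ellipticity degenerates by a scalar factor $\nu(x)$. Since we do not require $\essinf K>0$, dividing by $\nu(x)$ brings these within our theorems whenever $\nu^{\pm1}$ is locally bounded.

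(ii) Two statements of \cite{GLS}, in the numbering of the arXiv version, need further hypotheses. The lower bound in \eqref{GLSbounds} (Theorem~1.4 there) is derived through a lemma which assumes that the upper envelope of $\Psi$ exceeds $2$. It is false in general: in Theorem~\ref{jump} we have $\overline\Psi\le2$ because $G\le0$, yet $p^*=(D+2)/(D-2)$ for $K=1$, $D>2$ and large $\Lambda$. The non-existence part of Theorem~1.11 there requires some regularity of $K$; see Example~\ref{spikes}. We use neither statement.

(iii) If $K$ is not comparable to a radial function, Theorem~\ref{main} applies to its upper and lower radial envelopes and may leave a gap. No condition on the envelopes can close it (Example~\ref{cones}).
\end{remark}

Section~2 constructs $\Phi$ and the barriers. Section~3 treats the Emden--Fowler equation, and Section~4 proves the theorems above. Examples and open problems follow in Sections~5 and~6.

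\section{Some auxiliary results}

By scaling we take $R=1$. Put
\[
s=\ln(1/|x|),\qquad\Sigma_\tau=\{s=\tau\},\qquad L=|x|^2\LL,\qquad\beta=1+\|\Psi-2\|_\infty .
\]
For a function $\psi$ of $s$ alone,
\begin{equation}\label{rad}
L\psi=\frac{(\mathbf ax,x)}{|x|^2}\big(\psi''-(\Psi(x)-2)\psi'\big).
\end{equation}
In particular, $e^{\pm\beta s}$ are subsolutions. Away from the origin, subsolutions obey the weak maximum principle \cite[Theorem 9.1]{GT}.

For $\delta>0$ fix a smooth convex function $\chi_\delta$ with $\chi_\delta(y)=y_+$ for $|y|\ge\delta$, and set $w_1\vee_\delta w_2=w_1+\chi_\delta(w_2-w_1)$. This exceeds $\max(w_1,w_2)$ by an amount in $[0,\delta]$, and equals it where $|w_1-w_2|\ge\delta$. The operation preserves $W^{2,N}_{\loc}$, since that space lies in $W^{1,2N}_{\loc}$, and
\[
L(w_1\vee_\delta w_2)\ge\min(Lw_1,Lw_2).
\]

Say that a lower semicontinuous function $z$ has the \emph{comparison property} if (F2) holds with $z$ in place of $\Phi$. Examples are $-w$ for a subsolution $w$, and both $\Phi$ and $-\Phi$. Such a $z$ is a viscosity supersolution of $\mathcal M^-(D^2z)-c_0|\nabla z|/|x|=0$, where $\mathcal M^-$ is Pucci's minimal operator with constants $\nu^{\pm1}$. Indeed, a smooth function that makes this expression positive at a point is a subsolution near that point.

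Hence the Krylov--Safonov estimates apply \cite{CaCa,Tr}; inf-convolution extends the weak Harnack inequality to lower semicontinuous supersolutions. We need the following form, with constants depending only on $N,\nu,c_0$. Let $4\rho\le|y|$, and let $z\ge0$ have the comparison property in $B_{2\rho}(y)$.
\begin{itemize}
\item[(H1)] If $z\ge1$ on at least half of $B_\rho(y)$ in measure, then $z\ge c$ in $B_\rho(y)$.
\item[(H2)] If $z$ is continuous and $-z$ has the comparison property too, then $\sup_{B_\rho(y)}z\le C\inf_{B_\rho(y)}z$.
\end{itemize}

The first lemma is Perron's method. Deriving continuity from the weak Harnack inequality is a known device; see, e.g., \cite{Mou}.

\begin{lemma}\label{exist}
A fundamental solution exists.
\end{lemma}

\begin{proof}
Fix $n\ge2$ and let $\Omega_n=\{0<s<n\}$. Let $\mathcal F$ be the set of subsolutions $w\in C(\overline\Omega_n)$ with $w\le0$ on $\Sigma_0$ and $w\le1$ on $\Sigma_n$. The function $h_n=\sup\mathcal F$ is lower semicontinuous and at most $1$. It is positive in $\Omega_n$, because $(e^{\beta s}-1)/(e^{\beta n}-1)\in\mathcal F$. Since $w_1\vee_\delta w_2-\delta\in\mathcal F$ for $w_1,w_2\in\mathcal F$, a finite covering argument gives:
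\begin{itemize}
\item[$(*)$] if $\varphi$ is continuous and $\varphi<h_n$ on a compact set $E\subset\Omega_n$, then $\varphi<z$ on $E$ for some $z\in\mathcal F$.
\end{itemize}

Let $\Omega\Subset\Omega_n$, and let $w\in C(\overline\Omega)$ be a subsolution with $w\le h_n$ on $\partial\Omega$. Choose $z\in\mathcal F$ with $z>w-\delta$ on $\partial\Omega$. The function equal to $z\vee_\delta(w-2\delta)$ in $\Omega$ and to $z$ elsewhere belongs to $\mathcal F$. So $w-2\delta\le h_n$ in $\Omega$, which proves (F2) for $h_n$.

Let $\overline h,\underline h$ be the supremum and infimum of $h_n$ in $B_{2\rho}(y)\Subset\Omega_n$, where $4\rho\le|y|$. If $h_n\ge(\overline h+\underline h)/2$ on half of $B_\rho(y)$, apply (H1) to $h_n-\underline h$. Otherwise apply it to $\overline h-w$ for each $w\in\mathcal F$. In both cases the oscillation of $h_n$ in $B_\rho(y)$ is at most $(1-c)(\overline h-\underline h)$. Thus $h_n$ is locally H\"older continuous, and $(*)$ gives (F1).

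By (H2) and this oscillation estimate, the functions $\Phi_n=h_n/\max_{\Sigma_1}h_n$ are locally equicontinuous and locally uniformly bounded above and away from zero. The maximum principle for each $w\in\mathcal F$ gives $\Phi_n\le(1-e^{-\beta s})/(1-e^{-\beta})$ for $s\le1$. A locally uniform limit of a subsequence is therefore a fundamental solution.
\end{proof}

Put $M(\tau)=\max_{\Sigma_\tau}\Phi=\phi(e^{-\tau})$ and $m(\tau)=\min_{\Sigma_\tau}\Phi$. The next lemma combines a three-circles argument \cite{PW} with Harnack's inequality on annuli, used as in \cite{GS,Pi}.

\begin{lemma}\label{shape}
\begin{itemize}
\item[(i)] $M$ is locally Lipschitz on $[0,\infty)$. Its right derivative $g$ is positive, and $g(s)\asymp g(\tau)$ for $|s-\tau|\le1$.
\item[(ii)] If $\Psi\ge\gamma$ a.e.\ in $\{s>a\}$, then $e^{(2-\gamma)s}g(s)$ is nondecreasing on $[a,\infty)$.
\item[(iii)] There is $\ell\ge1$ such that $\Phi(x)-M(a)\asymp M(s)-M(a)$ whenever $a\ge0$ and $s=s(x)\ge a+\ell$.
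\end{itemize}
\end{lemma}

\begin{proof}
By (F1), $\Phi$ obeys the maximum principle. It vanishes on $\Sigma_0$, so $M$ is nondecreasing. In the setting of (ii), $\xi(s)=\int_0^se^{(\gamma-2)\tau}d\tau$ satisfies $L\xi\le0$ for $s>a$. Comparing $\Phi$ on annuli with nondecreasing affine functions of $\xi$ shows that $M$ is a convex function of $\xi$. This proves (ii).

Taking $\gamma=2-\beta$, we see that $M$ is locally Lipschitz and $e^{\beta s}g$ is nondecreasing. By (F2), $\Phi\ge m(1)(e^{\beta s}-1)/(e^\beta-1)$ for $s\le1$. Hence $g(0)>0$, and $g>0$ everywhere.

Next, $m$ is nondecreasing. Suppose that $m(s_2)<m(s_1)$ for some $0<s_1<s_2$. By (F2), $\Phi$ obeys the minimum principle, so $m$ is nonincreasing on $[s_2,\infty)$, with a limit $m_\infty<m(s_1)$. Applying (H2) to $\Phi-m_\infty$ along spheres gives $M(s)\to m_\infty$. This contradicts $M(s)\ge m(s_1)$.

For $\tau\ge1$, apply (H2) along chains of balls to $\Phi-m(\tau)\ge0$ in $\{s>\tau\}$, and to $M(\tau+2)-\Phi\ge0$ in $\{0<s<\tau+2\}$. With a constant $H$ independent of $\tau$, we get
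\begin{equation}\label{harn}
O(\tau):=M(\tau+2)-m(\tau)\le H\min\{m(\tau+1)-m(\tau),\ M(\tau+2)-M(\tau+1)\}.
\end{equation}
Let $d(\tau)=M(\tau+1)-M(\tau)$. For $\tau\ge2$,
\[
d(\tau+1)\le O(\tau)\le H\big(m(\tau+1)-m(\tau)\big)\le H\,O(\tau-1)\le H^2d(\tau).
\]
Also $e^{-\beta}g(\tau)\le d(\tau)\le e^\beta g(\tau+1)$. Hence $g(\tau+1)\le Cg(\tau)$ for $\tau\ge3$. Together with the monotonicity of $e^{\beta s}g$, this proves (i).

Suppose that $m(\tau+j)<M(\tau+1)$ for some $\tau\ge1$ and some integer $j\ge1$. For $0\le i<j$ we have $O(\tau+i)\ge d(\tau+1)\ge O(\tau)/H$, so $m(\tau+i+1)-m(\tau+i)\ge O(\tau)/H^2$. Summing gives $jO(\tau)/H^2<O(\tau)$, that is, $j<H^2$.

Now let $j=\lceil H^2\rceil$ and $\ell=j+1$. If $s=s(x)\ge a+\ell$, it follows that $\Phi(x)\ge M(s-j+1)$. By (i),
\[
M(s)-M(s-j+1)\le Cd(s-j)\le C\big(M(s-j+1)-M(a)\big).
\]
This proves (iii).
\end{proof}

The last lemma says that, up to constant factors, $L$ behaves like the ordinary differential operator $V\mapsto g\,(V'/g)'$.

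\begin{lemma}\label{barrier}
Let $0<S\le\infty$, let $f>0$ with $f^{\pm1}$ locally bounded on $[0,S)$, and put
\begin{equation}\label{V}
V(s)=\int_0^s\frac{M(s)-M(\tau)}{g(\tau)}f(\tau)\,d\tau .
\end{equation}
\begin{itemize}
\item[(i)] If $S=\infty$, there is $w\in W^{2,N}_{\loc}(\{s>2\ell\})$ with $Lw\ge f/\nu$ and $w\asymp1+V$.
\item[(ii)] There is a continuous $W\asymp V$ on $\{0<s<S\}$ with the following property. If $u\in W^{2,N}_{\loc}$ and $Lu\ge2\nu f$ a.e.\ near a point $x_0$, then $u-W$ has no local maximum at $x_0$.
\end{itemize}
The constants in $\asymp$ do not depend on $f$ or $S$.
\end{lemma}

\begin{proof}
Let $s_n=n\ell$ and $I_n=[s_n,s_{n+1}]$ for $n\ge0$. We also write $I_n$ for the corresponding shell. Let $V_n$ be given by \eqref{V} with $f1_{I_n}$ in place of $f$, so that $V=\sum V_n$. Put
\[
\psi_n^\pm(s)=\int_0^s\frac{e^{\pm\beta(s-\tau)}-1}{\pm\beta}\,f(\tau)1_{I_n}(\tau)\,d\tau .
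\]
These functions are nondecreasing and solve $\psi''\mp\beta\psi'=f1_{I_n}$. By \eqref{rad} and Lemma~\ref{shape}(i),
\begin{equation}\label{psi}
L\psi_n^+\ge\nu^{-1}f1_{I_n},\qquad L\psi_n^-\le\nu f1_{I_n},\qquad\psi_n^\pm\asymp V_n\ \text{ for }s\le s_{n+2}.
\end{equation}

If $s_{n+1}<S$, let $f_n=\int_{I_n}f$ and $\mu_n=f_n/g(s_n)$. With a large constant $A$, define
\[
y_n^+=A\mu_n\big(\Phi-M(s_{n+1})\big),\qquad y_n^-=\psi_n^-(s_{n+1})+A^{-1}\mu_n\big(\Phi-M(s_n)\big).
\]
On $\Sigma_{s_{n+1}}$ we have $y_n^+\le0<\psi_n^+$, and $y_n^->\psi_n^-$ by Lemma~\ref{shape}(iii). On $\Sigma_{s_{n+2}}$, both $\Phi-M(s_{n+1})$ and $\Phi-M(s_n)$ are comparable to $g(s_n)$. Moreover, $\psi_n^+(s_{n+2})\le Cf_n$ and $\psi_n^-(s_{n+2})-\psi_n^-(s_{n+1})\ge cf_n$. We can therefore fix $A$, independently of $n$ and $f$, so that
\begin{equation}\label{cross}
\pm(y_n^\pm-\psi_n^\pm)<0\ \text{ on }\Sigma_{s_{n+1}},\qquad\pm(y_n^\pm-\psi_n^\pm)>0\ \text{ on }\Sigma_{s_{n+2}}.
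\end{equation}

Define $E_n^\pm=\psi_n^\pm$ for $s\le s_{n+1}$ and $E_n^\pm=y_n^\pm$ for $s\ge s_{n+2}$. On $I_{n+1}$ let
\[
E_n^+=\max(\psi_n^+,y_n^+),\qquad E_n^-=\min(\psi_n^-,y_n^-).
\]
These functions are continuous by \eqref{cross}. For $s\ge s_{n+1}$,
\[
c\mu_n\big(M(s)-M(s_{n+1})\big)\le V_n(s)\le C\mu_n\big(M(s)-M(s_n)\big),
\]
and the two bounds are comparable for $s\ge s_{n+2}$. By Lemma~\ref{shape}(iii), it follows that $y_n^+\le CV_n$ and $y_n^-\ge cV_n$ for $s\ge s_{n+1}$, and that $y_n^\pm\asymp V_n$ for $s\ge s_{n+2}$. With \eqref{psi}, this gives $E_n^\pm\asymp V_n$. Hence the locally finite sums $W^\pm=\sum_nE_n^\pm$ satisfy $W^\pm\asymp V$.

(i) Put $W_n=\sum_{j<n}y_j^++\psi_n^++\psi_{n+1}^+$. On $I_{n+1}$ we have $W^+=\max(W_n,W_{n+1})$ and $W_{n+1}-W_n=y_n^+-\psi_n^+$. For $n\ge1$, use (F1) to replace $\Phi$ in $W_n$ by a subsolution that approximates it near $I_n\cup I_{n+1}$. The resulting function $\widetilde W_n$ satisfies $L\widetilde W_n\ge f/\nu$ on these two shells.

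By \eqref{cross} we can arrange that $|\widetilde W_n-W_n|\le1$, and that $\widetilde W_{n+1}-\widetilde W_n$ is negative on $\Sigma_{s_{n+1}}$ and positive on $\Sigma_{s_{n+2}}$. On $I_{n+1}$ put $w=2+\widetilde W_n\vee_{\delta_n}\widetilde W_{n+1}$, with $\delta_n\le1$ small. Then $w=2+\widetilde W_n$ on both sides of $\Sigma_{s_{n+1}}$ for $n\ge2$. Thus $w\in W^{2,N}_{\loc}$, $Lw\ge f/\nu$ and $1\le w-W^+\le4$.

(ii) Take $W=W^-$. For each $n$, choose the one of $\psi_n^-,y_n^-$ that defines $E_n^-$ at $x_0$. Near $x_0$ this gives $W\le\lambda\Phi+\psi$, with equality at $x_0$, where $\lambda\ge0$ and $\psi$ is a constant plus a sum of distinct $\psi_n^-$. In particular $L\psi\le\nu f$.

For small $\delta>0$, the function $z=u-\psi-\delta|x-x_0|^2$ is a subsolution near $x_0$, because $f$ is locally bounded away from zero. If $u-W$ had a local maximum at $x_0$, then $z-\lambda\Phi$ would have a strict one. This contradicts (F2), or the maximum principle if $\lambda=0$.
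\end{proof}

\section{Emden--Fowler-type equation}

In this section $p>1$, $0<T\le\infty$, and $\omega>0$ is any function with $\omega^{\pm1}$ locally bounded on $[0,T)$. Define $J$ and $\BB_p$ by \eqref{J} and \eqref{B}. For $\eps>0$ let $v_\eps$ be the maximal solution of
\[
v''=\omega(t)v^p,\qquad v(0)=\eps,\quad v'(0)=0 .
\]
It is increasing and strictly convex. Either it is \emph{global}, that is, defined on $[0,T)$, or it tends to $\infty$ at some $t^*<T$. By continuous dependence, $v_\eps\to0$ locally uniformly on $[0,T)$ as $\eps\to0$.

\begin{theorem}\label{ode}
The following are equivalent:
\begin{itemize}
\item[(a)] $\BB_p<\infty$;
\item[(b)] $v_\eps$ is global for some $\eps>0$;
\item[(c)] there is a positive $v\in W^{2,\infty}_{\loc}([0,T))$ with $v'(0)=0$ and $v''\ge\omega v^p$.
\end{itemize}
In \emph{(c)} one may require that $v(t)\to\infty$ as $t\to T$.
\end{theorem}

\begin{proof}
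Clearly (b) implies (c). Assume (c), and let
\[
F(a)=\inf_{a<t<T}\frac{v(t)}{t-a}.
\]
This function is finite and nondecreasing, and $F(0)>0$ by strict convexity. For $a<b<t$,
\[
v(t)\ge\int_a^t(t-\tau)\,\omega\,v^p\,d\tau\ge F(a)^pJ(a,b)\,(t-b).
\]
Hence $F(b)\ge F(a)^pJ(a,b)$. For any sequence as in \eqref{B},
\[
\sum_{j=1}^np^{-j}\ln J(t_{j-1},t_j)\le p^{-n}\ln F(t_n)-\ln F(0).
\]
Since $F(t_n)\le F(\lim t_j)<\infty$, we get $\BB_p\le-\ln F(0)$. So (c) implies (a).

Now suppose that (b) fails. Let $v=v_\eps$ blow up at $t^*<T$, and put $F(a)=\min_{a<t<t^*}v(t)/(t-a)$ for $0\le a<t^*$. We claim that for each such $a$ there is $b\in(a,t^*)$ with
\begin{equation}\label{step}
F(b)\le2^{p+1}F(a)^pJ(a,b).
\end{equation}
The line $y(t)=F(a)(t-a)$ is tangent to $v$ at some $\tau_0\in(a,t^*)$. Let $\tau_1$ be the first point after $\tau_0$ at which $v=2y$. Let $\mu$ be the mass and $b$ the barycentre of the measure $v''d\tau$ on $[\tau_0,\tau_1]$, so that
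\[
\int_{\tau_0}^{\tau_1}(t-\tau)v''(\tau)\,d\tau=\mu(t-b)\quad\text{for all }t .
\]
At $t=\tau_1$, Taylor's formula shows that the left side is $v(\tau_1)-y(\tau_1)=v(\tau_1)/2$. Hence $F(b)\le2\mu$. On the other hand, $v\le2y$ on $[\tau_0,\tau_1]$, so for $b<t<T$,
\[
\mu(t-b)\le\int_{\tau_0}^{\tau_1}(t-\tau)_+\,\omega v^p\,d\tau\le(2F(a))^p\int_a^t(t-\tau)(\tau-a)^p\omega\,d\tau .
\]
Thus $\mu\le(2F(a))^pJ(a,b)$, and \eqref{step} follows.

Iterating from $t_0=0$ gives an increasing sequence $t_j<t^*$. Since $F(t_n)\ge F(0)$, the same telescoping as before yields
\[
\BB_p\ge-\ln F(0)-\frac{p+1}{p-1}\ln2 .
\]
As $\eps\to0$ we have $F(0)\to0$. So $\BB_p=\infty$, and (a) implies (b).

Finally, suppose that $v$ in (c) is bounded. Then $\tilde v=(v(T-)-v)^{-1/(p-1)}$ tends to $\infty$, and
\[
\tilde v''\ge\frac{\tilde v^pv''}{p-1}\ge\frac{v(0)^p}{p-1}\,\omega\tilde v^p .
\]
A small multiple of $\tilde v$ satisfies (c).
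\end{proof}

We also need two classical facts, going back to \cite{Ki} and \cite{Ke,Os}.

\begin{lemma}\label{classical}
\begin{itemize}
\item[(i)] If $\int_0^Tt^p\omega\,dt<\infty$, then $v_\eps$ is global, with bounded derivative, for small $\eps$.
\item[(ii)] If $v_\eps$ is global and $\omega\ge\omega_0$ on $[a,a+d]\subset[0,T)$, then $\omega_0d^2v_\eps(a)^{p-1}\le C(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As long as $v_\eps'\le\eps$ we have $v_\eps\le\eps(1+t)$, and hence $v_\eps'\le\eps^p\int_0^T(1+t)^p\omega\,dt$. This is less than $\eps/2$ for small $\eps$.

(ii) On $[a,a+d]$ we have $(v_\eps')^2\ge\frac{2\omega_0}{p+1}\big(v_\eps^{p+1}-v_\eps(a)^{p+1}\big)$. Separate the variables and integrate.
\end{proof}

\section{Proof of the main results}

Put $k(s)=e^{-2s}\kappa(e^{-s})$. The substitution $t=M(s)$ gives $\omega=k/g^2$ and $\omega\,dt=(k/g)\,ds$. If $v'(0)=0$ and $f(s)=g(s)^2v''(M(s))$, then
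\begin{equation}\label{dict}
v(M(s))=v(0)+V(s),
\end{equation}
with $V$ as in \eqref{V}. The inequality $v''\ge\omega v^p$ becomes $f\ge k\,(v\circ M)^p$.

\subsection{Proof of Theorem~\ref{main}}
(i) Take an unbounded $v$ from Theorem~\ref{ode}(c), and define $f$ as above. Lemma~\ref{barrier}(i) gives $w\asymp v(M(s))$ with
\[
Lw\ge\nu^{-1}k\,v(M(s))^p\ge c|x|^2Kw^p .
\]
A small multiple of $w$ is the required solution.

(ii) Suppose that $u$ is a singular solution. Fix a sphere $\Sigma_a$ in its domain and put $u_0=\max_{\Sigma_a}u$. Fix also $x_1$ with $s(x_1)>a$ and $u(x_1)>u_0$. By Theorem~\ref{ode}, for small $\eps$ the solution $v_\eps$ blows up at a point $M(S)$ with $s(x_1)<S<\infty$.

Apply Lemma~\ref{barrier}(ii) with $f=k\,(v_\eps\circ M)^p$, and put $Z=A(W+\eps)$. By \eqref{dict}, $Z\asymp A\,v_\eps(M(s))$ with constants independent of $\eps$ and $A$. Since $p>1$, we can fix $A$, independently of $\eps$, so that
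\[
|x|^2KZ^p\ge2\nu Af .
\]
Now take $\eps$ so small that $u(x_1)-Z(x_1)>u_0$. We have $u-Z<u_0$ on $\Sigma_a$, and $u-Z\to-\infty$ as $s\uparrow S$. So $u-Z$ has a positive maximum at some $x_0\in\{a<s<S\}$. Near $x_0$ we have $u>Z$, and hence $L(u/A)\ge2\nu f$. But $u/A-W$ has a maximum at $x_0$, contrary to Lemma~\ref{barrier}(ii).

(iii) Let $\bar k(s)$ be a locally bounded majorant of $|x|^2K$. Solve the linear equation $U''-\beta U'=\nu\bar kU$ with $U(0)=U'(0)=1$. Then $U'\ge1$ and $U\ge1+s$. By \eqref{rad}, $LU\ge\bar kU\ge|x|^2KU^p$. \qed

\subsection{Proof of Theorem~\ref{test}}
Here $k(s)\asymp k(\tau)$ for $|s-\tau|\le1$. Put
\[
X=\int_0^\infty kg^{p-1}ds,\qquad Y=\int_0^\infty kM^{p-1}ds,\qquad Z=\int_0^\infty\frac kgM^p\,ds=\int_0^Tt^p\omega\,dt .
\]
By Lemma~\ref{shape}(iii), \eqref{integral} means that $Y<\infty$. Since $g\le CM$ for $s\ge1$, we have the implications $Z<\infty\Rightarrow Y<\infty\Rightarrow X<\infty$. If $Z<\infty$, a singular solution exists by Lemma~\ref{classical}(i) and Theorems~\ref{ode} and~\ref{main}. Two implications remain.

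\emph{Existence implies $X<\infty$.} By Theorems~\ref{main} and~\ref{ode}, some $v=v_\eps$ is global. Let $U=v\circ M$. Lemma~\ref{classical}(ii) on $[M(s),M(s+1)]$ gives
\begin{equation}\label{KO}
k(s)U(s)^{p-1}\le C .
\end{equation}
For $n\ge1$ put $F_n=v'(M(n))$ and $\xi_n=k(n)\big(g(n)F_n\big)^{p-1}$. By convexity, $U(n+1)\ge cg(n)F_n$. So $\xi_n$ is bounded by \eqref{KO}, and
\[
F_{n+2}\ge F_n+\int_{n+1}^{n+2}\frac kgU^p\,ds\ge F_n(1+c\xi_n).
\]
Therefore $F_n^{1-p}-F_{n+2}^{1-p}\ge cF_n^{1-p}\xi_n=c\,k(n)g(n)^{p-1}$. Summing over $n$ gives $X<\infty$.

\emph{$X<\infty$ implies $Z<\infty$.} By Lemma~\ref{shape}(i), condition (a) is equivalent to $M\le Cg$ for large $s$, and then the implication is clear. If $\Psi_0>2$, this inequality follows from Lemma~\ref{shape}(ii).

For (b) we use the following observation. Suppose that $f>0$ and that $\mu=k/f$ satisfies $\mu(s)\le Ce^{-\eta(s-\tau)}\mu(\tau)$ for $s\ge\tau\ge0$, with $\eta>0$. Then
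\begin{equation}\label{hardy}
\mu(s)^{1/p}\int_0^sf\,d\tau\le C\int_0^se^{-\eta(s-\tau)/p}\big(kf^{p-1}\big)^{1/p}(\tau)\,d\tau .
\end{equation}
Choose $\gamma\in(\sigma,\Psi_0)$. By (b) and Lemma~\ref{shape}(ii), the observation applies with $f=g$ and $\eta=\gamma-\sigma$. Young's convolution inequality in $L^p$ then gives $Z\le CX$. \qed

\subsection{Proof of Theorems~\ref{power} and~\ref{simple}}
Let $\theta=2-\sigma$ and $\eta>0$. If a singular solution exists, then some $v_\eps$ is global for the weight $k=e^{-(\theta+\eta)s}$. By convexity $U\ge cM$, so \eqref{KO} gives $(p-1)\alpha\le\theta+\eta$. Letting $\eta\to0$ proves the upper bound.

Now let $\sigma\le\Psi_0$ and $(p-1)\alpha<\theta$. Take $k=e^{-(\theta-\eta)s}$ and $f=e^{3\eta s}g$. Since $g\le CM\le Ce^{(\alpha+\eta)s}$ for $s\ge1$, the function $kf^{p-1}$ is bounded if $\eta$ is small. Lemma~\ref{shape}(ii) with $\gamma=\sigma-\eta$ shows that $\mu=k/f$ satisfies the hypothesis of \eqref{hardy}. Hence $\mu$ and $\mu^{1/p}\int_0^sf$ are bounded.

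For this $f$, formula \eqref{V} gives
\[
V(s)=\int_0^sg(\tau)\int_0^\tau e^{3\eta\tau'}d\tau'\,d\tau\le\frac1{3\eta}\int_0^sf\,d\tau .
\]
Thus $k(1+V)^p\le Cf$. By \eqref{dict}, a small multiple of $(1+V)\circ M^{-1}$ satisfies Theorem~\ref{ode}(c). Theorem~\ref{main}(i) now gives a singular solution, which proves Theorem~\ref{power}.

If $\mathbf b=0$, then $\Psi\ge1$. So Theorem~\ref{simple} follows from Theorems~\ref{power} and~\ref{test}(b) with $\sigma=0$. \qed

\subsection{Proof of Theorem~\ref{jump}}
Here $\Psi=2+G'(s)$, and $\Phi=\int_0^se^G\le s$ is a fundamental solution, with $g=e^G$. Any other one is at most a multiple of it, by (F2) and Lemma~\ref{shape}(iii). Let $\theta=2-\sigma\in(0,D)$, so that $k=e^{-\theta s}$ and $q=1+2\theta/(D-\theta)$.

Put $b_0=0$, $b_j=\Lambda^j$ and $a_j=(b_j+b_{j+1})/2$. For $j\ge1$, the maximum of $k/g$ on $[b_j,b_{j+1}]$ is attained at $a_j$ and equals $e^{\delta b_j}$, where
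\[
\delta=\frac{D(\Lambda-1)}2-\frac{\theta(\Lambda+1)}2=\theta\,\frac{\Lambda-q}{q-1}.
\]
If $\Lambda<q$, then $k/g\le Ce^{\delta s/\Lambda}$ decays exponentially. So $\int t^p\omega\,dt<\infty$ for every $p$, and $p^*=\infty$.

Let $\Lambda>q$, and suppose that a singular solution exists for some $p>1$. Let $U=v_\eps\circ M$ with $v_\eps$ global. For large $j$ we have $M(b_{j+1})-M(a_j)\ge c$. Keeping only the interval $[a_j-1,a_j]$ in \eqref{V} gives
\[
U(b_{j+1})\ge c\,e^{\delta b_j}U(b_j)^p .
\]
Let $\xi=\liminf_jb_j^{-1}\ln U(b_j)$. Then $0\le\xi\le\theta/(p-1)$ by \eqref{KO}, and $\Lambda\xi\ge\delta+p\xi$. Since $\delta>0$, it follows that $\frac{\Lambda-p}{p-1}\ge\frac{\Lambda-q}{q-1}$. Hence $p\le q$.

Conversely, let $1<p<q$. Choose $\eta>0$ so that $\gamma=(D+\eta-\theta)/2$ satisfies $(p-1)\gamma\le\theta$. Let $\Gamma$ be the continuous function with $\Gamma(0)=0$ that has slope $-\theta$ on $[b_j,a_j]$ and slope $D+\eta$ on $[a_j,b_{j+1}]$. Then $\Gamma(b_j)=\gamma b_j$ and $\Gamma(s)\le\gamma s$. The function $w=1+\int_0^se^\Gamma$ is unbounded, and
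\[
Lw=(\Gamma'-G')e^\Gamma\ge ce^\Gamma .
\]
On $[b_j,b_{j+1}]$ we have $w\le C\max(e^{\gamma b_j},e^\Gamma)$. Also
\[
p\Gamma-\theta s\le\Gamma,\qquad p\gamma b_j-\theta s\le\gamma b_j-\theta(s-b_j)\le\Gamma .
\]
So $kw^p\le C\,Lw$, and a small multiple of $w$ is a singular solution. \qed

\section{Examples}

\subsection{A non-radial drift in the critical case}

\begin{example}
Let $N\ge3$ and $R<1$. Let $\lambda$ be a smooth function on the unit sphere with mean $\bar\lambda$, and consider
\[
\Delta u+\frac{\lambda(x/|x|)}{\ln(1/|x|)}\,\frac x{|x|^2}\cdot\nabla u\ge u^{N/(N-2)}.
\]
The radial envelopes of $\Psi$ decide the problem only if $\max\lambda<1-N/2$ or $\min\lambda\ge1-N/2$. We show that a singular solution exists if and only if $\bar\lambda<1-N/2$.

Let $s=\ln(1/|x|)$ and $n=N-2$, and solve $\Delta_{S^{N-1}}\zeta=n(\lambda-\bar\lambda)$. For $h_\gamma=e^{ns}s^\gamma(1+\zeta/s)$ one computes
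\[
Lh_\gamma=e^{ns}s^{\gamma-1}\big(n(\gamma-\bar\lambda)+O(1/s)\big).
\]
So $h^\pm=h_{\bar\lambda}\mp h_{\bar\lambda-1/2}$ satisfy $\pm Lh^\pm\ge0$ and $h^\pm\asymp h(s):=e^{ns}s^{\bar\lambda}$ for $s\ge a$, with $a$ large. For large $\tau$, (F2) and (F1) give, in $\{a<s<\tau\}$,
\[
h^+-\max_{\Sigma_a}h^+\le C\frac{h(\tau)}{M(\tau)}\Phi,\qquad\Phi-M(a)\le C\frac{M(\tau)}{h(\tau)}h^- .
\]
Evaluating at fixed points where the left sides are positive shows that $M\asymp h$. By Theorem~\ref{test}, existence is equivalent to $\int^\infty s^{2\bar\lambda/n}ds<\infty$.
\end{example}

\subsection{Irregular weights}

The first example, of the kind found by Izobov \cite{Iz}, shows that Theorem~\ref{test} needs its assumption on $\kappa$.

\begin{example}\label{spikes}
Let $\LL=\Delta$, $N\ge3$ and $1<p<N/(N-2)$. The function $\omega_0$ that corresponds to $\kappa=1$ satisfies $\int t^p\omega_0\,dt<\infty$. So some $v_\eps$ is global, with $v_\eps'\le\lambda$ for some $\lambda\ge\eps$.

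Add $t_1^{-p}1_{[t_1,t_1+1]}$ to $\omega_0$, with $t_1$ large. As long as $v_\eps'\le\lambda+(2\lambda)^p+1$, we have $v_\eps\le2\lambda t_1$ on $[t_1,t_1+1]$. The new term therefore adds at most $(2\lambda)^p$ to $v_\eps'$, and the tail of $\omega_0$ adds less than $1$. Thus $v_\eps$ is still global with bounded derivative.

Repeat this at points $t_j\to\infty$. We obtain $\omega\ge\omega_0$ with $v_\eps$ global and $\int t^p\omega\,dt=\infty$. For the corresponding radial weight $K\ge1$, a singular solution exists although the integral in \eqref{integral} diverges.
\end{example}

The second shows that the envelopes of $K$ do not determine $p^*$.

\begin{example}\label{cones}
Let $\LL=\Delta$ and $R=1$. For a proper open spherical cap $\mathcal C$, let $K=1$ in the cone over $\mathcal C$ and $K=|x|^{-4}$ elsewhere. All these weights have the same envelopes. Let $\varphi_{\mathcal C}>0$ be the first Dirichlet eigenfunction of $\mathcal C$, and let $\alpha_{\mathcal C}>0$ be such that $|x|^{-\alpha_{\mathcal C}}\varphi_{\mathcal C}$ is harmonic. We claim that $p^*=1+2/\alpha_{\mathcal C}$, which depends on the aperture.

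Put $\gamma=2/(p-1)$. If $\gamma>\alpha_{\mathcal C}$, then $h=|x|^{-\gamma}\varphi_{\mathcal C}$ satisfies $\Delta h\ge ch^p$ in the cone. Extend $w=\chi_1(h-2)$ by zero. Since $w\le\chi_1'(h-2)\,h$, we have $\Delta w\ge cKw^p$. Also $\Delta|x|^\gamma\ge cK|x|^{\gamma p}$. So a small multiple of $w+|x|^\gamma$ is a singular solution.

If $\gamma<\alpha_{\mathcal C}$, take caps $\mathcal C\Subset\mathcal C'\Subset\mathcal C''$ with $\gamma<\alpha_{\mathcal C''}$. The Keller--Osserman estimate \cite{Ke,Os} in the balls $B_{c|x|}(x)$ shows that, near the origin, any solution satisfies $u\le C|x|^{-\gamma}$, and $u\le C|x|^\gamma$ outside the cone over $\mathcal C'$. Inside that cone the maximum principle gives $u\le C+\eps|x|^{-\alpha_{\mathcal C''}}\varphi_{\mathcal C''}$ for every $\eps>0$. So $u$ is bounded.
\end{example}

\section{Open problems}

\noindent\textbf{Problem 1.} \emph{Is there an explicit criterion for weights that are not comparable to a radial function?} Example~\ref{cones} suggests that it must involve the Dirichlet problem in the sets where $K$ is small.

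\medskip
\noindent\textbf{Problem 2.} \emph{Assume \eqref{ell} and continuity of the coefficients away from the origin. How do the singular solutions of the equation $\LL u=Ku^p$ behave?} For radial operators with regularly varying coefficients, see \cite{CC}.

\end{document}
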